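\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\g}{\tilde{\mathfrak g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dbar}{\overline{\partial}}

\title{Refined Elementary Capacities from Logarithmic Differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Michala's theorem on the capacities $\g_k^\ell$, including the formula for convex toric domains and the stabilization property. The proof works in every dimension. We replace the domain by $\C^n$ with a toric K\"ahler form and take the local divisor to be $\sum\beta_a\log z_a=0$. Rational curves of maximal contact with this divisor correspond to differentials on the sphere with simple poles and a single zero. The lower bound becomes a count of poles, and the curves for the upper bound come from a convex polygon. One elementary compactness lemma and one cobordism carry these facts over to admissible almost complex structures.
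\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A symplectic capacity turns an embedding into a numerical inequality. For the stabilized embedding problems of Hind and Kerman \cite{HK}, in which both domains are multiplied by $\C^N$, the useful capacities come from curves of genus zero. Following Siegel \cite{Si}, McDuff and Siegel \cite{MS} defined elementary capacities $\g_k^\ell$ using rational curves with at most $\ell$ positive ends and contact order $k$ to a local divisor. They computed the cases $\ell=1$ and $\ell=\infty$ for four-dimensional convex toric domains. Michala \cite{Mi} computed these capacities for every $\ell$ and showed that the intermediate values give new sharp obstructions.

The proof in \cite{Mi}, which builds on \cite{MS}, perturbs the boundary to make its Reeb orbits explicit. The lower bound comes from index formulas and relative adjunction. The curves for the upper bound come from several sources, listed with related work in Table \ref{tab:related}. Their persistence requires Morse--Bott gluing and a case analysis of formal buildings, and stabilization requires a further argument.

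\begin{table}[ht]
\centering\small
\begin{tabular}{l|ll}
\toprule
Result & Source of the curves & \\
\midrule
$\g_k^\infty$ and $\g_k^1$ in dimension 4 & ECH maps, obstruction bundle gluing & \cite{MS}\\
$\g_k^\ell$ in dimension 4 & the same, and stretching from an ellipsoid & \cite{Mi}\\
SFT capacity bounds in dimension 4 & closed toric surfaces & \cite{CW}\\
descendants of ellipsoids & rational maps to $\C^n$ & \cite{MiS}\\
\bottomrule
\end{tabular}
\caption{Related work on rational curves in toric domains}
\label{tab:related}
\end{table}

\subsection{Main Results}

Let $\Omega\subset\R^n_{\ge0}$ be compact and convex with nonempty interior, and suppose it is \textbf{downward closed}: if $x\in\Omega$ and $0\le x'\le x$ coordinatewise, then $x'\in\Omega$. The associated \textbf{convex toric domain} is
$$X_\Omega=\{z\in\C^n : (\pi|z_1|^2,\dots,\pi|z_n|^2)\in\Omega\}.$$
Put $\|v\|_\Omega^*=\max_{x\in\Omega}\langle v,x\rangle$. A \textbf{word} is a nonempty list $P=(v_1,\dots,v_q)$ of \textbf{letters} $v_s\in\Z^n_{\ge0}\setminus\{0\}$. Writing $|v|$ for the sum of the coordinates of $v$, we set
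$$\kappa(P)=\sum_{s=1}^q|v_s|+q-1,\qquad \A_\Omega(P)=\sum_{s=1}^q\|v_s\|_\Omega^*.$$
A word is \textbf{weakly permissible} if $q=1$ or its letters do not all lie on one coordinate axis. Let $\mathcal P_{k,\ell}$ be the set of weakly permissible words with $\kappa(P)=k$ and $q\le\ell$, and let
$$M_k^\ell(\Omega)=\min_{P\in\mathcal P_{k,\ell}}\A_\Omega(P).$$
An embedding $\iota\colon(X,\lambda)\to(X',\lambda')$ of Liouville domains of equal dimension is a \textbf{generalized Liouville embedding} if $\iota^*\lambda'-\lambda$ is closed and its restriction to $\partial X$ is exact.

\begin{theorem}\label{thm:main}
Let $k\in\Z_{>0}$ and $\ell\in\Z_{>0}\cup\{\infty\}$.
\begin{itemize}
\item \textbf{Liouville Domains:}
\begin{enumerate}[label=(\alph*)]
\item \textit{scaling:} $\g_k^\ell(X,c\lambda)=c\,\g_k^\ell(X,\lambda)$ for $c>0$.
\item \textit{nondecreasing in $k$:} $\g_k^\ell(X)\le\g_{k+1}^\ell(X)$.
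\item \textit{nonincreasing in $\ell$:} $\g_k^\ell(X)\ge\g_k^{\ell'}(X)$ for $\ell\le\ell'$.
\item \textit{monotonicity:} a generalized Liouville embedding $X\to X'$ implies $\g_k^\ell(X)\le\g_k^\ell(X')$.
\end{enumerate}
\item \textbf{Convex Toric Domains of Any Dimension:}
\begin{enumerate}[label=(\alph*),start=5]
\item \textit{stabilization:} $\g_k^\ell(X_\Omega\times B^2(c))=\g_k^\ell(X_\Omega)$ whenever $c\ge\g_k^\ell(X_\Omega)$.
\item \textit{computation:} $\g_k^\ell(X_\Omega)=M_k^\ell(\Omega)$.
\end{enumerate}
\end{itemize}
\end{theorem}

With (e) and (f) restricted to $n=2$, this is \cite[Theorem 1.1]{Mi}. An extension of the formula to higher dimensions was asked for in \cite[\S1.2]{MS}, and we use that extension to obtain (e). For $\ell=1$ the formula agrees with that of Gutt and Hutchings \cite{GH}.

\subsection{Motivation and Remarks}

The capacity does not depend on the local divisor, so we may choose one for which tangency is easy to analyze. Let $h=\sum\beta_a\log z_a$ near $(1,\dots,1)$, and let $u$ be a rational curve in $\C^n$ whose poles have orders $v_1,\dots,v_q$. The differential $d(h\circ u)$ has at most $\kappa(P)+1$ poles, all simple, so $h\circ u$ vanishes to order at most $\kappa(P)$. In the case of equality the residues are prescribed by $P$. They are the edges of a convex polygon, and the differential can be built from this polygon if it has nonempty interior. This is where weak permissibility enters.

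We use no gluing, no ECH, no adjunction formula and no Conley--Zehnder indices. The SFT compactness theorem is not needed either. The analytic inputs are standard facts about holomorphic maps from \cite{AL,McSal} and the convergence of finite energy ends to Reeb orbits. They are stated where they are used.

\begin{remark}[Sources of the ideas]
Comparison with curves in a toric variety appears in Chaidez--Wormleighton \cite{CW}. Mikhalkin and Siegel \cite{MiS} compute curve counts for ellipsoids using rational maps to $\C^n$ with prescribed pole orders. Counting the poles of a logarithmic derivative is the idea behind the Mason--Stothers theorem \cite{St}. The polygon in Lemma \ref{lem:model} is the residual polygon of Gendron and Tahar \cite[\S3.1]{GT}. Transversality for tangency constraints, and the winding number argument that tracks them through ghost components, are due to Cieliebak and Mohnke \cite{CM}. Lemma \ref{lem:compact} is an exact, genus zero form of target-local compactness \cite{Fi,FH}. We prove it directly from the classical length--area method and the integrated maximum principle of \cite{AS}.
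\end{remark}

\subsection{Paper Outline}
Section \ref{sec:def} recalls the definition, states the compactness lemma and proves (a)--(e), with (e) deduced from (f). Sections \ref{sec:lower} and \ref{sec:upper} prove the two inequalities in (f). The compactness lemma is proved in Section \ref{sec:compact}, and the curves for the upper bound are produced in Section \ref{sec:exist}. Section \ref{sec:comp} evaluates the formula for balls.

\section{Definition and Properties}\label{sec:def}

Let $(X,\lambda)$ be a connected Liouville domain whose contact form $\alpha=\lambda|_{\partial X}$ is nondegenerate, and let $\widehat X=X\cup([0,\infty)_r\times\partial X)$ be its completion. Fix a germ $D$ of symplectic divisor at an interior point $p$. The set $\mathcal J(X;D)$ consists of the compatible almost complex structures on $\widehat X$ that are integrable near $p$ and preserve $D$, and that on the end are $r$-invariant, preserve $\ker\alpha$ and send $\partial_r$ to the Reeb field. Let $h$ be a holomorphic defining function for $D$. The \textbf{contact order} of a holomorphic map $u$ at a point sent to $p$ is the order of vanishing of $h\circ u$ there, possibly infinite.

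\begin{definition}[\cite{MS,Mi}]\label{def:cap}
Consider connected genus zero $J$-holomorphic buildings, with bottom level in $\widehat X$ and a marked point sent to $p$, that satisfy one of two conditions:
\begin{itemize}
\item the marked point lies on a nonconstant component and has contact order at least $k$;
\item the marked point lies on a maximal tree of constant components, and the contact orders of the nonconstant components at their nodes with this tree add up to at least $k$.
\end{itemize}
For each $J$, take the infimum of the total action of the top ends, over all such buildings with at most $\ell$ top ends. Then $\g_k^\ell(X)$ is the supremum of this number over $J\in\mathcal J(X;D)$.
\end{definition}

\begin{remark}\label{rem:extend}
Compactly supported symplectomorphisms of $\Int X$ act transitively on the germs $(p,D)$, so the choice of germ is immaterial. A Liouville domain with degenerate boundary, or a convex toric domain, is a $C^0$ limit of nondegenerate domains with boundary transverse to the same Liouville field. As usual, its capacity is the limit of their capacities. Properties (a) and (d) for nondegenerate domains show that this limit is well defined, and (a)--(d) pass to it.
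\end{remark}

\subsection{Targets and Bouquets}

We will treat $\widehat X$ and $\C^n$ in one framework. Write $d^c\rho=-d\rho\circ J$.

\begin{definition}
A \textbf{target} is an exact symplectic manifold $(V,\lambda)$ with a tame almost complex structure $J$, a proper smooth function $\rho$ that is bounded below, and a germ $D=\{h=0\}$ at a point $p$ with $\rho(p)<0$, such that:
\begin{itemize}
\item near $p$, the pair $(d\lambda,J)$ is K\"ahler, $h$ is holomorphic and $dh\ne0$;
\item on $\{\rho\ge0\}$ we have $\lambda=f(\rho)\,d^c\rho$ for a function $f\ge1$.
\end{itemize}
A \textbf{curve} in $V$ is a nonconstant proper $J$-holomorphic map $u\colon\CP^1\setminus W\to V$ of finite area, where $W\subset\C$ is finite and $u(\infty)=p$. Its \textbf{ends} are the points of $W$, and its \textbf{order} $\ord u$ is its contact order at $\infty$. A \textbf{bouquet} is a finite list of curves. Its area, order and number of ends are the sums over its members. Let $c_k^\ell(V,J)$ be the infimum of the areas of bouquets with order at least $k$ and at most $\ell$ ends.
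\end{definition}

By exactness, every curve has at least one end.

To make $\widehat X$ a target, choose a diffeomorphism $\sigma\colon[0,\infty)\to[0,\log2)$ equal to the identity near $0$. Apply $\sigma$ to the $r$ coordinate and then follow the Liouville flow for time $-\log2$. This is a diffeomorphism $\widehat X\to\Int X$. It pulls $\lambda$ back to $\frac12\lambda$ on $X$ and to $\frac12e^{\sigma(r)}\alpha$ on the end. With this form, and with $\rho$ equal to $r/2$ on the end and negative on $\Int X$, every $J\in\mathcal J(X;D)$ defines a target. \emph{As an exact symplectic manifold, this target is $(\Int X,\lambda)$.}

\begin{lemma}\label{lem:bouquet}
We have $\g_k^\ell(X)=\sup_{J\in\mathcal J(X;D)}c_k^\ell(\widehat X,J)$.
\end{lemma}

\begin{proof}
For a curve $u$ in $\widehat X$, Stokes' theorem bounds the integral of $u^*\alpha$ over each regular level of $r\circ u$ by twice the area. Hence $u$ has finite Hofer energy. For a nondegenerate contact form, such a map converges to a Reeb orbit at each nonremovable puncture \cite[\S5]{BEHWZ}. So the curves in $\widehat X$ are exactly the asymptotically cylindrical rational curves through $p$, and by Stokes' theorem their area equals their action.

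A bouquet is a building as in Definition \ref{def:cap}: if it has several members, attach them at $\infty$ to a constant sphere carrying the marked point. Conversely, given such a building, the nonconstant components named in the definition form a bouquet of order at least $k$. Since the building has genus zero, distinct ends of this bouquet lead to disjoint branches of the building, each with one unmatched negative end. By Stokes' theorem, the top ends of a branch have total action at least that of its negative end. In particular each branch has a top end. Thus the bouquet has no more ends and no more action than the building.
\end{proof}

The next lemma is our only compactness result. It is proved in Section \ref{sec:compact}.

\begin{lemma}\label{lem:compact}
Let a target $V$ be an open subset of an exact symplectic manifold $(V',\lambda')$, where $\lambda'-\lambda$ is closed on $V$ and exact on $\{\rho\ge0\}$. Let $J_\nu$ be tame almost complex structures on $V'$ that converge to $J$ in $C^\infty_{\rm loc}(V)$ and equal $J$ on $\{0\le\rho\le\nu\}$ and on a fixed neighborhood of $p$. Let $u_\nu\colon\CP^1\setminus W_\nu\to V'$ be nonconstant proper $J_\nu$-holomorphic maps with $|W_\nu|\le q$, $u_\nu(\infty)=p$ and $\ord u_\nu\ge k$. Suppose that the areas $A_\nu$ of their parts in $V$ are bounded.

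Then $V$ contains a bouquet $(u^1,\dots,u^b)$ with at most $q$ ends, order at least $k$ and area at most $\liminf A_\nu$. Moreover, along a subsequence there are affine automorphisms $\psi_\nu^j$ of $\C$ and finite sets $Z^j\subset\C$ such that:
\begin{enumerate}[label=(\roman*)]
\item for each $L$, the discs $\psi_\nu^j(\{|z|\le L\})$, $1\le j\le b$, are disjoint for large $\nu$;
\item each point of $Z^j$ is a limit of punctures of the maps $u_\nu^j:=u_\nu\circ\psi_\nu^j$;
\item $u_\nu^j\to u^j$ in $C^\infty_{\rm loc}(\C\setminus Z^j)$, and also near $\infty$ if $b=1$.
\end{enumerate}
\end{lemma}

\begin{corollary}\label{cor:restrict}
Let $V$ be a target with $J$ compatible. Suppose $V$ is an open subset of the interior of a nondegenerate Liouville domain $(X',\lambda')$, where $\lambda'-\lambda$ is closed on $V$ and exact on $\{\rho\ge0\}$. Then $c_k^\ell(V,J)\le\g_k^\ell(X')$.
\end{corollary}

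\begin{proof}
Assume that the right side is finite. Choose $J_\nu\in\mathcal J(X';D)$ equal to $J$ on $\{\rho\le\nu\}$. By Lemma \ref{lem:bouquet} there are $J_\nu$-bouquets in $\widehat{X'}$ with order at least $k$, at most $\ell$ ends, and action at most $\g_k^\ell(X')+1/\nu$. The actions of Reeb orbits have a positive lower bound, so the number of ends is bounded even if $\ell=\infty$. Pass to a subsequence along which the number of members is constant and each member $u$ has a constant number of ends, a constant value of $\min(\ord u,k)$ and a convergent action. By Stokes' theorem, the $d\lambda'$-area of the part of a member in $X'$ is at most its action. Apply Lemma \ref{lem:compact} to each member, with $V'=\widehat{X'}$ carrying its usual Liouville form, and concatenate the resulting bouquets.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} Properties (a)--(e)}

\begin{proof}[Proof of (a), (b) and (c)]
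Replacing $\lambda$ by $c\lambda$ multiplies all actions by $c$, and rescaling $r$ identifies the admissible almost complex structures. Raising $k$ or lowering $\ell$ shrinks the set over which the infimum is taken.
\end{proof}

\begin{proof}[Proof of monotonicity]
Let $J\in\mathcal J(X;D)$. The embedding places the target $\widehat X\cong\Int X$ inside $\Int X'$. The closed form $\lambda'-\lambda$ is exact on the collar $\{\rho\ge0\}$ because it is exact on $\partial X$. Corollary \ref{cor:restrict} gives $c_k^\ell(\widehat X,J)\le\g_k^\ell(X')$. Now take the supremum over $J$.
\end{proof}

\begin{proof}[Proof of stabilization, given (f)]
We have $X_\Omega\times B^2(c)=X_{\Omega\times[0,c]}$. The words in $\Z^{n+1}$ whose last coordinates all vanish are the words in $\Z^n$, and they have the same value of $\A$. Every other word has $\A_{\Omega\times[0,c]}\ge c\ge M_k^\ell(\Omega)$. So the two minima agree.
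\end{proof}

\section{Computation Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Every convex toric domain satisfies $\g_k^\ell(X_\Omega)\ge M_k^\ell(\Omega)$.
\end{theorem}

We first set up the model used for both bounds. Fix $\epsilon\in(0,1)$ and an integer $N$ with $[0,1/N]^n\subset\epsilon\Omega$. Let $\Lambda=N\Omega\cap\Z^n$, which contains $0$ and the standard basis, and let $\Delta$ be the convex hull of $\Lambda/N$. Then $\Delta$ is downward closed, because $\Lambda$ is preserved by setting any coordinate to zero. Rounding the coordinates of a point of $(1-\epsilon)\Omega$ up to multiples of $1/N$ gives a point of $\Omega$, so
\begin{equation}\label{eq:approx}
(1-\epsilon)\Omega\subset\Delta\subset\Omega.
\end{equation}
On $\C^n$, with its standard complex structure $i$, put
$$\rho=\frac1{4\pi N}\log\sum_{m\in\Lambda}|z^m|^2-\mathrm{const},\qquad \lambda_\Delta=d^c\rho.$$
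Up to a factor, $d\lambda_\Delta$ is the pullback of the Fubini--Study form under the embedding $z\mapsto[z^m]_{m\in\Lambda}$, so it is K\"ahler. In polar coordinates,
$$\lambda_\Delta=\frac1{2\pi}\sum_{a=1}^n\mu_a\,d\theta_a,\qquad \mu=\frac{\sum_{m}m|z^m|^2}{N\sum_{m}|z^m|^2}.$$
The moment map $\mu$ takes $\C^n/T^n$ bijectively onto the interior of $\Delta$ relative to $\R^n_{\ge0}$ \cite[\S4.2]{Fu}. The functions $\mu_a/|z_a|^2$ are smooth and positive. Hence the map with components $z_a\sqrt{\mu_a/(\pi|z_a|^2)}$ is a smooth bijection onto $\Int X_\Delta$, and it pulls the standard Liouville form back to $\lambda_\Delta$. Thus
\begin{equation}\label{eq:model}
(\C^n,\lambda_\Delta)\cong(\Int X_\Delta,\lambda_{\rm std}).
\end{equation}

Choose $\beta_1,\dots,\beta_n\in\C^*$ that are linearly independent over $\mathbb Q$ and pairwise linearly independent over $\R$. Set
$$p_0=(1,\dots,1),\qquad h=\sum_{a=1}^n\beta_a\log z_a,\qquad D_0=\{h=0\}\text{ near }p_0.$$
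Call an almost complex structure on $\C^n$ \textbf{allowed} if it is $d\lambda_\Delta$-tame and equals $i$ near $p_0$ and outside a compact set. An allowed structure makes $\C^n$ a target, provided the constant in $\rho$ is large.

Near an end, a curve in this target is $i$-holomorphic with finite Fubini--Study area. By removal of singularities in projective space, its coordinates are meromorphic there. Their pole orders, counted as $0$ when there is no pole, form a letter $v$. The word formed by all the ends is the \textbf{type} of the curve.

\begin{lemma}\label{lem:area}
A curve of type $P$ has area $\A_\Delta(P)$.
\end{lemma}

\begin{proof}
Let $w$ be an end with letter $v$. Since $\Lambda$ is preserved by setting coordinates to zero, the largest pole order at $w$ of a monomial $u^m$, $m\in\Lambda$, is $\max_m\langle m,v\rangle=N\|v\|_\Delta^*$. So near $w$, the function $\rho\circ u$ differs from $-\frac1{2\pi}\|v\|_\Delta^*\log|z-w|$ by a smooth function. Now apply Stokes' theorem.
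\end{proof}

\begin{lemma}\label{lem:poles}
An $i$-holomorphic curve $u$ of type $P$ has $\ord u\le\kappa(P)$. If equality holds, then the finite zeros of $u_1,\dots,u_n$ are simple, and they are distinct from one another and from the ends.
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_q$ be the ends. Since $u_a(\infty)=1$, we can write
\begin{equation}\label{eq:product}
u_a(z)=\frac{\prod_{e=1}^{d_a}(z-y_{a,e})}{\prod_{s=1}^q(z-w_s)^{v_{s,a}}},\qquad d_a=\sum_s v_{s,a}.
\end{equation}
Give $y_{a,e}$ the weight $\beta_a$, and give $w_s$ the weight $-\sum_a\beta_av_{s,a}$. List all these points as $x_0,\dots,x_{\kappa(P)}$, with weights $c_0,\dots,c_{\kappa(P)}$. Then $\sum c_j=0$, and near $\infty$ we have
\begin{equation}\label{eq:moments}
h\circ u=\sum_jc_j\log\Bigl(1-\frac{x_j}z\Bigr)=-\sum_{m\ge1}\frac{z^{-m}}m\sum_jc_jx_j^m.
\end{equation}
So $\ord u\ge K$ exactly when the measure $\sum c_j\delta_{x_j}$ annihilates all polynomials of degree less than $K$. This measure is nonzero, because its mass at $w_1$ is a nontrivial integer combination of the $\beta_a$. By Lagrange interpolation, its support must then have at least $K+1$ points. Both claims follow.
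\end{proof}

\begin{lemma}\label{lem:reduce}
If $P$ is weakly permissible with at most $\ell$ letters and $\kappa(P)\ge k$, then $\A_\Omega(P)\ge M_k^\ell(\Omega)$.
\end{lemma}

\begin{proof}
Suppose $\kappa(P)>k$. If $P$ has several letters, replace two of them by their sum. If it has one, subtract $1$ from a positive coordinate. Either move lowers $\kappa$ by one, preserves weak permissibility and does not increase $\A_\Omega$. Repeat until $\kappa=k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take an $i$-holomorphic bouquet in $\C^n$ with order at least $k$ and at most $\ell$ ends. Let $P$ be the concatenation of the types of its members. Its area is $\A_\Delta(P)$, and $\kappa(P)\ge k$ by Lemma \ref{lem:poles}. If $P$ is weakly permissible, the area is at least $M_k^\ell(\Delta)$ by Lemma \ref{lem:reduce}.

Otherwise all letters lie on one axis, say the $a$th. Then the other coordinates of each member $u$ are constant, so $\ord u$ is the order of vanishing of $u_a-1$ at $\infty$, which is at most $\deg u_a$. Hence $\sum|v_s|\ge k$. The one-letter word $\sum v_s$ has the same value of $\A_\Delta$ as $P$, and Lemma \ref{lem:reduce} applies to it.

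Thus $c_k^\ell(\C^n,i)\ge M_k^\ell(\Delta)$. By \eqref{eq:approx}, \eqref{eq:model} and Corollary \ref{cor:restrict}, every nondegenerate star-shaped domain $X'\supset X_\Omega$ satisfies
$$\g_k^\ell(X')\ge M_k^\ell(\Delta)\ge(1-\epsilon)M_k^\ell(\Omega).$$
Let $X'$ tend to $X_\Omega$ and $\epsilon$ tend to $0$.
\end{proof}

\section{Computation Upper Bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Every convex toric domain satisfies $\g_k^\ell(X_\Omega)\le M_k^\ell(\Omega)$.
\end{theorem}

We deduce this from the following result, which is proved in Section \ref{sec:exist}.

\begin{theorem}\label{thm:exist}
Let $J$ be allowed, and let $O=\{\delta<|z-p_0|<2\delta\}\subset\C^n$ for some $\delta>0$. There are allowed structures $J'$, equal to $J$ outside $O$ and arbitrarily $C^\infty$-close to $J$, such that every weakly permissible word $P$ is the type of a $J'$-curve of order at least $\kappa(P)$.
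\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $X\subset X_\Delta$ be a nondegenerate star-shaped domain, let $J\in\mathcal J(X;D)$, and let $P\in\mathcal P_{k,\ell}$. By \eqref{eq:model}, the target $V=\widehat X\cong\Int X$ is an open subset of $(\C^n,\lambda_\Delta)$. In this proof $\rho$ denotes the function belonging to $V$.

We first match the local constraints. Move $V$ by a compactly supported Hamiltonian diffeomorphism of $\C^n$ so that $p=p_0$, $J=i$ at $p_0$, and $T_pD=T_{p_0}D_0$. This changes the Liouville form by an exact form. There is now a germ of biholomorphism taking $(J,D)$ to $(i,D_0)$ whose derivative at $p_0$ is the identity. Cutting it off in a tiny ball gives a diffeomorphism $\Phi$ of $V$ that is $C^1$-close to the identity, so $\Phi_*J$ is tame. The map $\Phi$ identifies the bouquets for $J$ with those for $\Phi_*J$, preserving ends, order and area. We may therefore assume that $(J,D)=(i,D_0)$ near $p_0$.

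For each $\nu$, extend $J|_{\{\rho\le\nu\}}$ to an allowed structure on $\C^n$. Perturb it as in Theorem \ref{thm:exist}, inside a fixed shell $O\subset\{\rho<0\}$, by an amount tending to zero. This gives structures $J_\nu$ as in Lemma \ref{lem:compact}, with $V'=\C^n$, and $J_\nu$-curves of type $P$ and order at least $k$. These curves have at most $\ell$ ends and have area $\A_\Delta(P)$. Lemma \ref{lem:compact} gives $c_k^\ell(V,J)\le\A_\Delta(P)\le\A_\Omega(P)$.

Since $J$, $P$ and $X$ were arbitrary, $\g_k^\ell(X_\Delta)\le M_k^\ell(\Omega)$. By \eqref{eq:approx}, scaling and monotonicity, $(1-\epsilon)\g_k^\ell(X_\Omega)\le M_k^\ell(\Omega)$. Let $\epsilon$ tend to $0$.
\end{proof}

\section{Compactness}\label{sec:compact}

Here we prove Lemma \ref{lem:compact}. We use three standard facts about tame almost complex structures; see \cite[Chapter V]{AL} and \cite[Chapter 4]{McSal}.
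\begin{itemize}
\item \textit{monotonicity:} a compact connected holomorphic curve that passes through the center of a small ball, and has nonempty boundary outside it, has area at least a positive constant depending on the radius. The constant is locally uniform in the center.
\item \textit{removal of singularities:} a holomorphic map of finite area from a punctured disc to a compact set extends smoothly.
\item \textit{bubbling:} if $J_\nu\to J$, then $J_\nu$-holomorphic maps of bounded area from an open subset of $\C$ to a compact set have a $C^\infty_{\rm loc}$-convergent subsequence, unless a nonconstant $J$-holomorphic sphere bubbles off.
\end{itemize}

\begin{lemma}\label{lem:puncture}
A $J$-holomorphic map $u$ of finite area from a punctured disc to a target either extends over the puncture or satisfies $\rho\circ u\to\infty$ there.
\end{lemma}

\begin{proof}
Suppose $u(z_e)\to x\in V$ for some sequence $z_e$ tending to the puncture. Since the area is finite, there are concentric circles shrinking to the puncture whose images have length tending to zero. The annuli between consecutive circles have area tending to zero. By monotonicity, applied to the annuli containing the $z_e$, the images of the circles accumulate at $x$. Keep only a subsequence of circles whose images converge to $x$. By monotonicity again, the images of the annuli between them also converge to $x$. So removal of singularities applies.
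\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
We pass to subsequences freely, and we assume that $A_\nu$ converges to its lower limit and that $A_\nu\le A$. Near $p$, write $d\lambda=dd^c\varphi$, where $\varphi$ has a nondegenerate minimum at $p$. Let $B\subset\{\rho<0\}$ be a small sublevel set of $\varphi$, lying in a holomorphic chart in which $h$ is defined and $J_\nu=J$. By Sard's theorem we may assume that $\partial B$ is transverse to every $u_\nu$.

\textbf{Step 1: holes.} Let $K$ be either $B$ or $\{\rho\le t\}$, where $0<t<\nu$ is a regular value of $\rho\circ u_\nu$. The component of $u_\nu^{-1}(K)$ containing $\infty$ is a sphere with finitely many discs removed. Call these discs the \textbf{holes} of $K$. Along $\partial K$, the form $\lambda'$ differs by an exact form from a positive multiple of $d^c\varphi$ or $d^c\rho$. So $u_\nu^*\lambda'$ has positive integral over each boundary circle of this component, and a hole without punctures would have negative area. Hence \emph{every hole contains a puncture}. In particular $B$ has at most $q$ holes. It has at least one, since $W_\nu\ne\emptyset$ by exactness.

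\textbf{Step 2: scales.} Take the hole of $B$ with the largest Euclidean diameter $\delta_\nu^1$, and choose a point $y_\nu^1$ in it. We may assume that the distance from $y_\nu^1$ to each other hole, divided by $\delta_\nu^1$, is either bounded or tends to infinity. Discard the chosen hole and those at bounded distance, and repeat with the largest hole that remains. This produces maps $\psi_\nu^j(z)=y_\nu^j+\delta_\nu^jz$ for $1\le j\le b$, with
\begin{equation}\label{eq:separate}
|y_\nu^j-y_\nu^{j'}|/(\delta_\nu^j+\delta_\nu^{j'})\to\infty\qquad(j\ne j'),
\end{equation}
and a constant $C$ such that the discs $\psi_\nu^j(\{|z|<C\})$ cover all the holes of $B$. Property (i) follows. We may assume that the punctures of $u_\nu^j$ in $\{|z|<C\}$ converge, and we let $Z^j$ be the set of their limits. Then (ii) holds and $\sum|Z^j|\le q$.

\textbf{Step 3: convergence.} Fix $j$ and work in the coordinate of $u_\nu^j$. For each $L$ and all large $\nu$, the annulus $\{C\le|z|\le L\}$ lies outside the holes of $B$, so it is mapped into $B$. Let $t>0$ be a regular value of every $\rho\circ u_\nu$. For $\nu>t$, define a Lipschitz function $g$ on the sphere to be $t$ on the holes of $\{\rho\le t\}$ and $\max(\rho\circ u_\nu^j,0)$ elsewhere. For almost every $\tau\in(0,t)$, Stokes' theorem gives
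$$\int_{\{g=\tau\}}|\nabla g|=\int_{\{g=\tau\}}(u_\nu^j)^*d^c\rho=\frac1{f(\tau)}\int_{\{g\le\tau\}}(u_\nu^j)^*d\lambda\le A.$$
By the coarea formula, $\int|\nabla g|^2\le At$.

Let $E$ be a hole of $\{\rho\le t\}$ that meets $\{|z|<C\}$. It lies inside this disc, because $g=0$ on $\{|z|=C\}$. In some direction, $E$ projects onto an interval of length $\operatorname{diam}E$. On each perpendicular line meeting $E$, the function $g$ changes by $t$ along a segment of length at most $2C$. The Cauchy--Schwarz inequality gives $\int|\nabla g|^2\ge t^2\operatorname{diam}E/(2C)$, and therefore
$$\operatorname{diam}E\le 2CA/t.$$
Since $E$ contains a puncture, it follows that for each compact subset of $\C\setminus Z^j$ there is a $t$ such that $u_\nu^j$ maps that subset into $\{\rho\le t\}$ for all large $\nu$. Exactness rules out bubbling, so $u_\nu^j$ converges in $C^\infty_{\rm loc}(\C\setminus Z^j)$ to a $J$-holomorphic map $u^j$. By (i) and Fatou's lemma, the total area of the $u^j$ is at most $\lim A_\nu$. By Lemma \ref{lem:puncture}, each point of $Z^j$ is either removable or an end.

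\textbf{Step 4: the marked point.} Use holomorphic coordinates on $B$ centered at $p$. Outside the discs $\psi_\nu^j(\{|z|<C\})$, the map $u_\nu$ is holomorphic, is bounded by a constant $C'$, and vanishes at $\infty$. Cauchy's formula gives
$$|u_\nu(z)|\le\sum_j\frac{C'C\delta_\nu^j}{|z-y_\nu^j|-C\delta_\nu^j}$$
there. By \eqref{eq:separate}, this implies $|u^j(z)|\le C'C/(|z|-C)$ for $|z|>C$. So $u^j$ extends over $\infty$ with value $p$. If $b=1$, the maximum principle gives convergence near $\infty$, which completes (iii).

In the coordinate of $u_\nu^j$, the boundary of the $j$th chosen hole is a connected set of diameter $1$ in the closed unit disc. It therefore contains a point whose distance from $Z^j$ is at least $1/(4q)$. This point is mapped to $\partial B$. So $u^j$ meets $\partial B$ and is nonconstant, and $(u^1,\dots,u^b)$ is a bouquet.

It remains to bound its order. If some $h\circ u^j$ vanishes identically near $\infty$, the order is infinite. Otherwise choose $L>C$ so that no $h\circ u^j$ has a zero in $\{L\le|z|<\infty\}$. For large $\nu$, the winding number of $h\circ u_\nu^j$ along $\{|z|=L\}$ is $-\ord u^j$. By the argument principle, $h\circ u_\nu$ has exactly $\sum_j\ord u^j$ zeros outside the discs $\psi_\nu^j(\{|z|<L\})$. At least $k$ of them are at $\infty$.
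\end{proof}

\section{Existence of Curves}\label{sec:exist}

We prove Theorem \ref{thm:exist} by solving the problem for $i$ and then deforming $i$ to $J$.

For a word $P$, let $\mathcal R_P$ be the space of rational maps $R$ to $\C^n$ with $R(\infty)=p_0$ and with labeled poles $w_1,\dots,w_q\in\C$ of orders $v_1,\dots,v_q$, normalized as follows. We require $w_1=0$, and for one fixed $a$ with $v_{1,a}>0$ we require the leading Laurent coefficient of $R_a$ at $0$ to be $1$. The normalization is a slice for affine reparametrization, and it meets each orbit in finitely many points. By partial fractions, $\mathcal R_P$ is a complex manifold of dimension $\kappa(P)-1$.

\subsection{Standard Complex Structure}

\begin{lemma}\label{lem:model}
Let $P$ be weakly permissible and let $k=\kappa(P)$. Then $\mathcal R_P$ contains a curve of order $k$. At every such curve, the $(k-1)$-jet of $h\circ R$ at $\infty$ defines a local biholomorphism $\mathcal R_P\to\C^{k-1}$.
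\end{lemma}

\begin{proof}
If $P$ is a single letter on the $a$th axis, take $R_a=1+z^{-k}$ and set the other coordinates equal to $1$.

Otherwise, consider the weights $c_0,\dots,c_k$ from the proof of Lemma \ref{lem:poles}, which depend only on $P$. They are nonzero and sum to zero. They include two different $\beta_a$, so they do not lie on a real line. Ordered by argument, they are therefore the edges of a convex polygon in $\C$ with nonempty interior. Attach a perpendicular half-infinite strip to the outside of each edge, and glue its two infinite sides together by translation. This identifies all vertices of the polygon. After filling in the $k+1$ cylindrical ends, we have a closed Riemann surface with one vertex, $k+1$ edges and $k+2$ faces, which is a sphere.

The form $-2\pi i\,dz$ descends to a meromorphic differential on this sphere. It has simple poles with residues $c_0,\dots,c_k$ at the ends. It can vanish only at the vertex, so it vanishes there to order $k-1$. With the vertex at $\infty$, it equals $\sum c_j\,dz/(z-x_j)$ for distinct points $x_j\in\C$. Use these points in \eqref{eq:product} to define a curve $u$ of type $P$. Then $d(h\circ u)$ is our differential, so $\ord u=k$. An affine reparametrization puts $u$ in $\mathcal R_P$.

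At any curve of type $P$ and order $k$, the $x_j$ are distinct by Lemma \ref{lem:poles}. They are therefore local coordinates on the space of unnormalized maps of type $P$. By \eqref{eq:moments}, the Jacobian of the jet map is, up to rescaling its rows, the matrix $(c_jx_j^{m-1})$ with $1\le m\le k-1$ and $0\le j\le k$. This is a Vandermonde matrix with rescaled columns, so it has rank $k-1$. Affine reparametrizations preserve the zero set of the jet map, so the rank on the slice $\mathcal R_P$ is also $k-1$.
\end{proof}

\subsection{Generic Paths}

The transform $Q=(1+iJ)(1-iJ)^{-1}$ identifies tame structures $J$ with fields of antilinear endomorphisms of norm less than $1$ in the K\"ahler metric; see \cite[Chapter II]{AL}. A map $u$ is $J$-holomorphic exactly when $\dbar u=Q(u)\partial u$. If $J$ is allowed, $Q$ has compact support in $\C^n\setminus\{p_0\}$. Let $J_t$, for $t\in[0,1]$, be the path of allowed structures given by
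$$Q_t=tQ+Q_t',$$
where $Q_t'$ is small, vanishes outside $O$, and satisfies $Q_0'=0$. Thus $J_0=i$, and $J_1$ is a small perturbation of $J$ in $O$.

Subtract the principal parts from a $J_t$-curve of type $P$. This shows that, after an affine reparametrization, the curve is $u=R+\xi$, where $R\in\mathcal R_P$ and $\xi\colon\CP^1\to\C^n$ is smooth with $\xi(\infty)=0$. With $\zeta=1/z$, the curves of this form and of order at least $m$ are the zeros of
$$F_{P,m}(t,R,\xi)=\Bigl(\dbar\xi-Q_t(u)\partial u,\ \bigl(\partial_\zeta^e(h\circ u)|_{\zeta=0}\bigr)_{1\le e<m}\Bigr).$$
We let $\xi$ range over maps of Sobolev class $H^{m+2}$ that vanish at $\infty$. The term $Q_t(u)\partial u$ vanishes near the poles, locally uniformly in $(t,R,\xi)$. So $F_{P,m}$ is a smooth map to $H^{m+1}(\Lambda^{0,1}\CP^1\otimes\C^n)\times\C^{m-1}$.

Let $L$ be the derivative of $F_{P,m}$ with respect to $(R,\xi)$. Multiply the contribution of $Q_t(u)\partial u$ to $L$ by a parameter going from $1$ to $0$. Since $|Q_t|<1$, the operators along the way are elliptic in $\xi$, hence Fredholm. They end at a complex linear operator $L_0$ whose first component is $\dbar$, and $\dbar$ is an isomorphism on maps that vanish at $\infty$. It follows that
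$$\operatorname{ind}L=2(\kappa(P)-m).$$
This path also orients $\det L$, continuously in $(t,R,\xi)$. At $t=0$ we have $L=L_0$, and the orientation is the complex one.

Every curve extends to a $J_t$-holomorphic sphere in $(\CP^1)^n$. So it factors as $\bar u\circ\pi$, where $\pi$ is a rational function fixing $\infty$ and $\bar u$ is a \textbf{simple} curve, meaning one whose injective points are open and dense \cite[\S2.5]{McSal}.

\begin{lemma}\label{lem:generic}
For generic $Q'$, and for all $P$ and $m$, the map $F_{P,m}$ is transverse to zero at simple curves with $t>0$, and so is its restriction to $t=1$.
\end{lemma}

\begin{proof}
By the usual Sard--Smale argument \cite[Chapter 3]{McSal}, it suffices to show that $L$, together with the variations of $Q_t'$, is surjective at a simple curve $u$ with $t>0$. Suppose a pair $(\eta,c)$ annihilates the image, where $\eta$ is a distribution and $c\in\C^{m-1}$. On $\C$, the distribution $\eta$ solves the adjoint of a real linear Cauchy--Riemann equation, so it is smooth there and satisfies unique continuation. The curve $u$ runs from $p_0$ to infinity, so it has injective points in $u^{-1}(O)$. Varying $Q_t'$ near their images shows that $\eta$ vanishes on an open set. Hence $\eta$ is supported at $\infty$.

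Near $\infty$, the first component of $L$ is $\dbar\dot\xi$. Any smooth $(0,1)$-form equals $\dbar\dot\xi$ near $\infty$ for some $\dot\xi$. Since $dh(p_0)\ne0$, we can add a polynomial in $\zeta$ to arrange that $\dot\xi(\infty)=0$ and that the second component of $L$ takes any prescribed value. Therefore $(\eta,c)=0$.
\end{proof}

From now on, fix a small generic $Q'$.

\begin{lemma}\label{lem:bound}
For every $t\in[0,1]$, a $J_t$-curve $u$ of type $P$ has $\ord u\le\kappa(P)$.
\end{lemma}

\begin{proof}
For $t=0$ this is Lemma \ref{lem:poles}. For $t>0$ and $u$ simple, it holds because $F_{P,\kappa(P)+1}$ has index $-1$, including the parameter $t$. In general, write $u=\bar u\circ\pi$ with $\bar u$ simple of type $\bar P=(\bar v_1,\dots,\bar v_{\bar q})$. Let $\pi$ have degree $d$, and local degree $e\le d$ at $\infty$. Then $\sum|v_s|=d\sum|\bar v_s|$, and the Riemann--Hurwitz formula gives $(d\bar q-q)+(e-1)\le2d-2$. Thus
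\[\kappa(P)\ge d\kappa(\bar P)-(d-e)\ge e\kappa(\bar P)\ge e\ord\bar u=\ord u.\qedhere\]
\end{proof}

\subsection{Existence via Deformation}

\begin{lemma}\label{lem:closed}
For every word $P$, the zero set $\mathcal M_P$ of $F_{P,\kappa(P)}$ is compact.
\end{lemma}

\begin{proof}
Take a sequence $(t_\nu,u_\nu)$ in $\mathcal M_P$ with $t_\nu\to t$. Lemma \ref{lem:compact}, with $V=V'=\C^n$, gives a $J_t$-bouquet $(u^1,\dots,u^b)$ of order at least $\kappa(P)$. Let $P^j$ be the type of $u^j$. Choose $T$ so that the whole path is standard wherever some coordinate has modulus greater than $T$.

Consider an end of $u^j$ with letter $v$. Surround it by a small closed disc $G$ that contains no other point of $Z^j$ and on which $|u_a^j|>2T$ whenever $v_a>0$. We take these discs disjoint. For large $\nu$, the disc $G$ contains at least one end of $u_\nu^j$. Let $v'$ be the sum of the letters of all such ends.

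Suppose $v_a>0$ and $T<|c|\le2T$, and let $\phi$ be the $a$th coordinate of $u_\nu^j$. For large $\nu$, the function $\phi-c$ has winding number $-v_a$ along $\partial G$. It is holomorphic near its zeros and meromorphic near its poles. So its number of zeros in $G$, counted with positive multiplicities, is
\begin{equation}\label{eq:count}
\#\{\phi=c\}=v_a'-v_a.
\end{equation}
Hence $v'\ge v$ coordinatewise. The ends in $G$ therefore contribute at least $|v|+1$ to the sum $\sum_s(|v_s|+1)=\kappa(P)+1$. Adding over all the discs and using Lemma \ref{lem:bound}, we get
$$\kappa(P)+1\ \ge\ \sum_{j=1}^b\bigl(\kappa(P^j)+1\bigr)\ \ge\ \sum_{j=1}^b\ord u^j+b\ \ge\ \kappa(P)+b.$$
So $b=1$ and equality holds throughout. Each disc $G$ contains exactly one end $w_\nu$ of $u_\nu^1$, its letter is $v$, and there are no other ends. In particular $u^1$ has type $P$ and $Z^1$ is its set of ends.

By \eqref{eq:count}, $\phi$ now omits the annulus $\{T<|c|\le2T\}$, so $|\phi|>2T$ on all of $G$. Thus $u_\nu^1$ is $i$-holomorphic on $G\setminus\{w_\nu\}$. For every $a$, the holomorphic functions $(z-w_\nu)^{v_a}(u_\nu^1)_a$ converge on $\partial G$, hence on $G$. Together with Lemma \ref{lem:compact}(iii), this shows that the principal parts of $u_\nu^1$ converge to those of $u^1$ and that the remainders converge smoothly on $\CP^1$. Since the $u_\nu$ are normalized, a subsequence of the $\psi_\nu^1$ converges to an affine automorphism. So a subsequence of $(t_\nu,u_\nu)$ converges in $\mathcal M_P$.
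\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
We take $J'=J_1$ and argue by induction on $\sum|v_s|$. Let $P$ be weakly permissible.

\noindent\textbf{Case 1:} \emph{every curve in $\mathcal M_P$ is simple.} This includes the base case $\sum|v_s|=1$. By Lemma \ref{lem:model}, the fiber of $\mathcal M_P$ over $t=0$ is nonempty, and $L$ is a complex linear isomorphism at each of its points. With Lemmas \ref{lem:generic} and \ref{lem:closed}, this shows that $\mathcal M_P$ is a compact oriented one-manifold whose boundary lies over $t=0$ and $t=1$. The boundary points over $t=0$ all have the same sign. So the fiber over $t=1$ is nonempty.

\noindent\textbf{Case 2:} \emph{$\mathcal M_P$ contains a curve $u=\bar u\circ\pi$ with $\deg\pi\ge2$.} The type $\bar P$ of $\bar u$ involves the same coordinates as $P$ and has no more letters, so it is weakly permissible. By induction and Lemma \ref{lem:bound}, there is a $J_1$-curve $\bar u'$ of type $\bar P$ with
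$$\ord\bar u'\ge\kappa(\bar P)\ge\ord\bar u.$$
Choose an orientation preserving homeomorphism $\chi$ of the sphere that fixes $\infty$ and takes the ends of $\bar u$ to the corresponding ends of $\bar u'$. Pull back the complex structure by the branched cover $\chi\circ\pi$ and uniformize. This turns $\chi\circ\pi$ into a rational function $\pi'$ that fixes $\infty$ and has the same local degrees as $\pi$. Then $\bar u'\circ\pi'$ is a $J_1$-curve of type $P$, and its order is at least $\ord u\ge\kappa(P)$.
\end{proof}

Theorems \ref{thm:lower} and \ref{thm:upper} give property (f), which completes the proof of Theorem \ref{thm:main}.

\section{Computations}\label{sec:comp}

As an example in higher dimensions, we extend the formula for the four-ball in \cite{Mi}.

\begin{proposition}
For $n\ge2$,
$$\g_k^\ell(B^{2n}(1))=\max\left\{\left\lceil\frac{k+1}{n+1}\right\rceil,\ \left\lceil\frac{k+1-\ell}{n}\right\rceil\right\},$$
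where the second term is omitted if $\ell=\infty$.
\end{proposition}

\begin{proof}
Here $\|v\|_\Omega^*=\max_av_a$. A word with at most $\ell$ letters and $\A_\Omega(P)=A$ satisfies $\kappa(P)\le nA+\min(A,\ell)-1$. Equality is attained by a word whose letters are multiples of $(1,\dots,1)$. By Lemma \ref{lem:reduce}, the capacity is the least integer $A$ with $nA+\min(A,\ell)-1\ge k$.
\end{proof}

\end{document}
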